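\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=2.8cm,footskip=1cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\exc}{\mathfrak{e}}
\newcommand{\bridge}{\mathfrak{b}}
\newcommand{\eone}{\vec e_1}
\newcommand{\etwo}{\vec e_2}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\given}{\,|\,}
\newcommand{\lowerthan}{\trianglelefteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
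\numberwithin{equation}{section}

\title[A Potts interface along a wall, by monotonicity]{A short proof of the invariance principle\\ for a Potts interface along a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ioffe, Ott, Velenik and Wachtel proved that an interface of the planar Potts model running along a wall scales to the Brownian excursion at every temperature below the critical one. We deduce this theorem, for all real cluster weights $q\geq1$, from the invariance principle in the bulk and the FKG inequality. The proof uses no estimate on conditioned random walks and no bound on the interaction with the wall.
\end{abstract}

\maketitle

\section{Introduction and results}

Far from the boundary of the system, an interface between two ordered phases of a planar spin model fluctuates like a Brownian bridge. For the Ising model at very low temperature, this goes back to Gallavotti~\cite{Gal} and Higuchi~\cite{Hig}. Ornstein--Zernike theory later gave the same result at all temperatures below the critical one, first for the Ising model~\cite{GI} and then for the Potts and random-cluster models~\cite{CIV}.

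A wall changes the problem. It repels the interface for entropic reasons, but it also alters the weights of the interfaces that come near it, and one has to rule out that this second effect pins the interface. Convergence to the Brownian excursion was stated by Dobrushin~\cite{Dob} for the low-temperature Ising model, and the competition between the two effects was analyzed perturbatively in~\cite{IST}.

The full result is due to Ioffe, Ott, Velenik and Wachtel~\cite{IOVW}. They bound half-plane connectivities from above and below to the exact order $N^{-3/2}e^{-2\tau N}$ and deduce that the interface leaves the wall. Mixing estimates then allow them to couple it to a directed random walk conditioned to stay positive, for which they prove local and functional limit theorems. The same scheme has since been carried over to several interacting interfaces~\cite{DAl,DGO}.

In this paper we replace these steps by a comparison argument. The law of the interface is monotone in the domain: raising the floor or the ceiling raises the interface. Now condition a \emph{bulk} interface of length $2n$ to stay above the height $-\epsilon\sqrt{2n}$. The probability of this event is bounded below, so the bulk invariance principle identifies the limit. On the other hand, the conditioned interface is exactly the interface of a random domain, and this domain lies between two vertical translates of the half-box. Letting $\epsilon\to0$ gives the theorem.

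The mechanism behind the monotonicity is not new. Lemma~\ref{lem:mon} is a planar form of the conditional correlation inequality of van den Berg, H\"aggstr\"om and Kahn~\cite[Section~2]{BHK}, and we prove it with their alternating resampling chain. Andjel and Gray~\cite{AG} used that chain to obtain the analogous monotonicity for extremal paths in oriented percolation, and Coquille~\cite{Coq} applied the inequality to Potts models with Dobrushin boundary conditions. Trapping a constrained curve between conditioned Brownian bridges is also a familiar device for line ensembles~\cite{CH}. The contribution of this paper is the reduction of the wall problem to the bulk one, which is carried out in Proposition~\ref{prop:random}.

\subsection{Notations and Conventions}

We write $x=(x_1,x_2)$ for the vertices of $\Z^2$ and $\eone,\etwo$ for the coordinate vectors. Distances and diameters refer to the supremum norm. For $D\subset\Z^2$, $E(D)$ is the set of nearest-neighbour edges with both endpoints in $D$. An edge \emph{touches} $D$ if at least one of its endpoints is in $D$.

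The \emph{envelopes} of a set $K\subset\Z^2$ are
\[
K^+_k=\max\{j:(k,j)\in K\},\qquad K^-_k=\min\{j:(k,j)\in K\}.
\]
Their \emph{rescaling at scale $n$} is
\[
\hat K^\pm(t)=\frac1{\sqrt{2n}}\,K^\pm_{-n+\lfloor 2nt\rfloor},\qquad t\in[0,1].
\]
The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod space. All our limits are continuous, so this amounts to convergence for the uniform norm. We write $\bridge$ for the standard Brownian bridge and $\exc$ for the normalized Brownian excursion on $[0,1]$.

\subsection{The Random-Cluster Model}

Fix once and for all a real number $q\geq1$ and $0<\beta<\betac=\log(1+\sqrt q)$. For finite $D\subset\Z^2$, the free random-cluster measure on $\{0,1\}^{E(D)}$ is
\[
\Phi_D(\omega)\propto(e^\beta-1)^{|\omega|}q^{\kappa(\omega)},
\]
where $|\omega|$ counts the open edges and $\kappa(\omega)$ the clusters. The unique infinite-volume measure is denoted by $\Phi$.

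We use the domain Markov property and the FKG inequality; see~\cite{Gri}. Let $O,Z$ be disjoint sets of edges of a finite set $Q$, and let $O',Z'$ be another such pair. The FKG inequality gives
\begin{equation}\label{eq:FKG}
\Phi_Q(\,\cdot\given O\text{ open},\,Z\text{ closed})\preccurlyeq\Phi_Q(\,\cdot\given O'\text{ open},\,Z'\text{ closed})
\quad\text{if }O\subset O',\ Z\supset Z',
\end{equation}
where $\preccurlyeq$ is stochastic domination. We also use sharpness of the phase transition~\cite{BD,DRT}: there are $C,c>0$ such that, for all $r\geq1$,
\begin{equation}\label{eq:decay}
\Phi(\text{the cluster of $0$ has diameter at least }r)\leq Ce^{-cr}.
\end{equation}

\subsection{Surface Tension and Wulff Shape}

The limit
\[
\tau(x)=-\lim_{k\to\infty}\frac1k\log\Phi(0\leftrightarrow\lfloor kx\rfloor)
\]
defines a norm on $\R^2$. For integer $q\geq 2$, it is the surface tension of the Potts model at the dual inverse temperature $\beta^*>\betac$. The Wulff shape $\{y:y\cdot x\leq\tau(x)\text{ for all }x\}$ has an analytic boundary with positive curvature~\cite[Theorem~B]{CIV}. Let $\chi$ be this curvature at the point $\tau(\eone)\eone$.

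\subsection{Results}

Set $\Lambda_+=\{-N,\dots,N\}\times\{0,\dots,N\}$, $v_L=(-N,0)$ and $v_R=(N,0)$. Let $\Gamma$ be the cluster of $v_L$ under $\Phi_{\Lambda_+}(\,\cdot\given v_L\leftrightarrow v_R)$, and let $\hat\Gamma^\pm$ be its envelopes rescaled at scale $N$.

For integer $q\geq2$, consider the Potts model on the dual box at inverse temperature $\beta^*$, with one colour imposed along the bottom side and another along the three other sides. Under the Edwards--Sokal coupling, the contour separating the two colours is contained in $\Gamma$; see~\cite[Section~1.3]{IOVW}. The following statement, which is Theorem~1.1 of~\cite{IOVW}, thus describes the Potts interface as well.

\begin{theorem}\label{thm:main}
Let $q\geq1$ and $0<\beta<\betac$. Under $\Phi_{\Lambda_+}(\,\cdot\given v_L\leftrightarrow v_R)$, as $N\to\infty$,
\[
\sup_{t\in[0,1]}\bigl|\hat\Gamma^+(t)-\hat\Gamma^-(t)\bigr|\to0\ \text{ in probability},\qquad\text{and}\qquad\hat\Gamma^+\Rightarrow\sqrt\chi\,\exc .
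\]
\end{theorem}

\begin{remark}
We divide heights by $\sqrt{2N}$, because $\chi$ is the variance per unit length and $v_L,v_R$ are at distance $2N$. The arXiv version of~\cite{IOVW} divides by $\sqrt N$. With that normalization, the constant $\sqrt\chi$ printed there should read $\sqrt{2\chi}$.
\end{remark}

We do not treat the variants with weakened couplings or the sharp connectivity asymptotics stated in~\cite[Section~1.7]{IOVW}, and our argument gives no rate of convergence.

\subsection{Organization of the Paper}

Section~\ref{sec:bulk} states the two limit theorems that we import. One concerns clusters in the full plane and the other concerns Brownian motion. Section~\ref{sec:mon} establishes monotonicity in the domain. Section~\ref{sec:proof} constructs the random domain and proves Theorem~\ref{thm:main}.

\section{Long Clusters in Infinite Volume}\label{sec:bulk}

\subsection{The Bulk Invariance Principle}

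Let $\bfP_n=\Phi(\,\cdot\given(-n,0)\leftrightarrow(n,0))$ and let $\calC$ be the cluster containing these two vertices. Its envelopes are rescaled at scale $n$. A \emph{break point} is a vertex $w\in\calC$ with $|w_1|\leq n$ which is the only vertex of $\calC$ in its column.

\begin{theorem}[Campanino, Ioffe and Velenik~\cite{CIV}]\label{thm:CIV}
There exist $M<\infty$ and, on an event whose $\bfP_n$-probability tends to $1$, a continuous piecewise linear function $\ell_n:[-n,n]\to\R$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every interior corner of the graph of $\ell_n$ is a break point;
\item the Hausdorff distance between $\calC$ and this graph is at most $M\log n$;
\item $\bigl((2n)^{-1/2}\ell_n(-n+2nt)\bigr)_{t\in[0,1]}\Rightarrow\sqrt\chi\,\bridge$.
\end{enumerate}
\end{theorem}

In~\cite{CIV}, $\ell_n$ interpolates the junctions of the irreducible decomposition (1.4). Item (i) follows from the cone confinement (1.3), item (ii) is (1.10), and item (iii) is Theorem~C. The standing assumption (1.2) of that paper, exponential decay with wired boundary conditions, holds for all $\beta<\betac$~\cite{BD,DRT}. We only use the following consequences.

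\begin{corollary}\label{cor:bulk}
Under $\bfP_n$, as $n\to\infty$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\hat\calC^-,\hat\calC^+)\Rightarrow\sqrt\chi\,(\bridge,\bridge)$.
\item Break points exist with probability tending to $1$. The leftmost one $w$ and the rightmost one $w'$ satisfy, in probability,
\[
w_1/n\to-1,\qquad w'_1/n\to1,\qquad w_2/\sqrt n\to0,\qquad w'_2/\sqrt n\to0 .
\]
\item With probability tending to $1$, every cluster other than $\calC$ that meets $[-n,n]^2$ has diameter at most $(\log n)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (iii), the largest oscillation of $\ell_n$ over an interval of length $M\log n$ is $o(\sqrt n)$ in probability. Thus (a) follows from (ii) and (iii).

Fix $\delta\in(0,1)$. If no break point has its first coordinate in $[-n,-n+2\delta n]$, then by (i) the rescaled function in (iii) is affine on $[0,\delta]$. The functions with this property form a closed set of measure zero for the bridge, so this has vanishing probability. Hence $w_1/n\to-1$. Since $w_2=\calC^+_{w_1}$ and $\bridge(0)=0$, (a) gives $w_2/\sqrt n\to0$. The same argument applies to $w'$, which proves (b).

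Given $\calC$, the edges not touching it are distributed according to $\Phi$ conditioned on the edges leaving $\calC$ being closed. By FKG, they are dominated by $\Phi$. So (c) follows from~\eqref{eq:decay} and a union bound over $[-n,n]^2$.
\end{proof}

\subsection{From the Bridge to the Excursion}

For $\epsilon>0$, let $\bridge_\epsilon$ be the process $\sqrt\chi\,\bridge$ conditioned on $\{\min\sqrt\chi\,\bridge\geq-\epsilon\}$. This event has positive probability, and the law of the minimum has no atoms. By a theorem of Durrett, Iglehart and Miller~\cite{DIM} (see~\cite{Blu} for a short proof),
\begin{equation}\label{eq:DIM}
\bridge_\epsilon\Rightarrow\sqrt\chi\,\exc\qquad\text{as }\epsilon\downarrow0 .
\end{equation}

\section{Monotonicity in the Domain}\label{sec:mon}

In this section, the assumption $\beta<\betac$ plays no role.

\subsection{Corridors}

Let $u,v\in\Z^2$ with $u_1<v_1$. Let $D$ be a finite subset of the strip $\{u_1\leq x_1\leq v_1\}$ that contains a lattice path from $u$ to $v$. Attach two horizontal half-lines to it:
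\[
\bar D=D\cup\{u-k\eone:k\geq1\}\cup\{v+k\eone:k\geq1\}.
\]
The set $\bar D$ separates the vertices far above it from those far below it.

\begin{definition}
The triple $\calD=(D,u,v)$ is a \emph{corridor} if $\Z^2\setminus\bar D$ has only two connected components. The upper one, $A$, is the \emph{ceiling} and the lower one, $B$, is the \emph{floor}. For two corridors, we write
\[
\calD\lowerthan\calD'\qquad\text{if}\qquad A\supset A'\ \text{ and }\ B\subset B'.
\]
We set $\bfP_\calD=\Phi_D(\,\cdot\given u\leftrightarrow v)$. The \emph{interface} of $\calD$ is the union of the two half-lines and the cluster of $u$ under $\bfP_\calD$.
\end{definition}

The half-box is the corridor $\calW_N=(\Lambda_+,v_L,v_R)$. Its floor and ceiling are
\begin{equation}\label{eq:wall}
\{x_2<0\}\quad\text{and}\quad\{x_2>0\}\setminus U_N,\qquad\text{where }U_N=\{|x_1|\leq N,\ x_2\leq N\}.
\end{equation}

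\subsection{A Monotone Coupling}

\begin{lemma}\label{lem:mon}
If $\calD\lowerthan\calD'$, then their interfaces $\Theta$ and $\Theta'$ can be coupled so that $\Theta^+_k\leq\Theta'^{\,+}_k$ and $\Theta^-_k\leq\Theta'^{\,-}_k$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Take a box $Q$ containing $D\cup D'$ in its interior. The envelopes are constant to the left and to the right of $Q$, so only the columns of $Q$ matter. Extend each configuration on $E(D)$ to $E(Q)$ by opening the edges that run along the half-lines up to $u$ and $v$, and closing all the other new edges. Do the same for $D'$.

A \emph{crossing} is a self-avoiding path in $Q$ from the left side to the right side, meeting these sides only at its endpoints. We write $\gamma\leq\gamma'$ if the region below $\gamma$ is contained in the region below $\gamma'$. Recall that a configuration with an open crossing has a lowest one, $\gamma_-$, and a highest one, $\gamma_+$. The event $\{\gamma_-=\gamma\}$ depends only on the edges on or below $\gamma$, and symmetrically for $\gamma_+$~\cite[Section~2.3]{Kes}. Since $A$ and $B$ are connected, any crossing contained in $\bar D$ has $A\cap Q$ above it and $B\cap Q$ below it.

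\smallskip
\emph{The chain.} One step of our Markov chain consists of two moves. The \emph{upper move} resamples the edges above $\gamma_-$ according to $\bfP_\calD$, conditionally on $\gamma_-$ and on all the other edges. The \emph{lower move} then does the same with the edges below $\gamma_+$. Both moves preserve $\bfP_\calD$. From any state, one step opens all of $E(D)$ with positive probability. The chain therefore converges to $\bfP_\calD$ from any initial state. Define the chain for $\calD'$ in the same way.

\smallskip
\emph{The moves preserve the order.} Consider an upper move from a state with $\gamma_-=\gamma$. As $\gamma$ is open, the condition $u\leftrightarrow v$ is already met. The edges above $\gamma$ interact with the other edges only through the vertices of $\gamma$, which are all connected. The new edges can therefore be read off a sample
\[
\eta\sim\Phi_Q(\,\cdot\given\text{edges on or below $\gamma$ open, edges touching $A$ closed}).
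\]
The new state agrees with $\eta$ on and above $\gamma$. Hence its highest crossing is that of $\eta$, and its envelope $\Theta^+$ is the upper envelope of the cluster of the bottom side of $Q$ in $\eta$. Both are increasing functions of $\eta$.

Suppose that the two chains are in states with $\gamma_-\leq\gamma'_-$. Since $A\supset A'$, \eqref{eq:FKG} allows us to couple the two samples so that $\eta\leq\eta'$. After the upper move, we then have
\[
\gamma_+\leq\gamma'_+\qquad\text{and}\qquad\Theta^+\leq\Theta'^{\,+}.
\]
Now reflect this argument vertically, using $\gamma_+\leq\gamma'_+$ and $B\subset B'$. It couples the lower moves so that, afterwards,
\[
\gamma_-\leq\gamma'_-\qquad\text{and}\qquad\Theta^-\leq\Theta'^{\,-}.
\]
The lower moves do not change the upper envelopes, which are determined by the edges on or above the highest crossings. Thus, if $\gamma_-\leq\gamma'_-$ holds initially, then both envelopes are ordered after every step.

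\smallskip
\emph{The initial states.} Pick crossings $\gamma_0\subset\bar D$ and $\gamma'\subset\bar D'$, and let $\gamma$ be the lowest crossing contained in $\gamma_0\cup\gamma'$. It avoids $A$, because $\gamma\leq\gamma_0$. It avoids $B$, because $\gamma_0$ and $\gamma'$ both do. So $\gamma\subset\bar D$ and $\gamma\leq\gamma'$. Start the two chains from the states in which only $\gamma$, respectively only $\gamma'$, is open. Any limit point of their joint law is the required coupling.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The Bulk Cluster as the Interface of a Random Corridor}

The interface of a random corridor $\calD$ is obtained by first sampling $\calD$ and then sampling from $\bfP_\calD$.

\begin{proposition}\label{prop:random}
Fix $\epsilon\in(0,1)$ and set $h=\lfloor\epsilon\sqrt{2n}\rfloor$. For all large $n$, there is a random corridor $\calD_n$ such that, almost surely,
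\begin{equation}\label{eq:between}
\calW_N-h\etwo\ \lowerthan\ \calD_n\ \lowerthan\ \calW_n+h\etwo\qquad\text{for all }1\leq N\leq(1-\epsilon)n,
\end{equation}
and whose interface $\Theta_n$, rescaled at scale $n$, satisfies
\begin{equation}\label{eq:limit}
(\hat\Theta_n^-,\hat\Theta_n^+)\Rightarrow(\bridge_\epsilon,\bridge_\epsilon)\qquad\text{as }n\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Sample a configuration from $\bfP_n$. Let $w$ and $w'$ be the leftmost and rightmost break points of $\calC$, and set
\[
u=w+\eone,\qquad v=w'-\eone,\qquad R=\{u_1,\dots,v_1\}\times\{-h,\dots,n\}.
\]
A \emph{boundary cluster} is a cluster other than $\calC$ that meets both $R$ and its complement. Let $G_n$ be the event that $(-n,0)\leftrightarrow(n,0)$, that break points exist, and that:
\begin{enumerate}[label=(G\arabic*)]
\item $w_1<-(1-\epsilon/2)n$, \ $w'_1>(1-\epsilon/2)n$ \ and \ $|w_2|,|w'_2|\leq h/2$;
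\item $-h\leq\calC^-_k\leq\calC^+_k\leq n$ for all $|k|\leq n$;
\item every boundary cluster has diameter at most $(\log n)^2$.
\end{enumerate}
On $G_n$, let $D$ be $R$ with the boundary clusters removed. We take $\calD_n=(D,u,v)$, under the measure $\bfP_n(\,\cdot\given G_n)$.

\smallskip
\emph{Step 1: the only open edges leaving $D$ are $\{w,u\}$ and $\{v,w'\}$.}
A cluster other than $\calC$ that meets $D$ is not a boundary cluster, so it is contained in $D$. Also $\calC\cap R\subset D$. An open edge leaving $D$ is thus an edge of $\calC$ leaving $R$. By (G2), it leaves through a vertical side. Its outer endpoint lies in the column of $w$ or of $w'$, and so equals $w$ or $w'$.

Since $\calC$ crosses $R$ from left to right, both edges are open and $u\leftrightarrow v$ in $D$. Every vertex of $\calC\cap R$ is joined in $D$ to $u$ or to $v$, so the cluster of $u$ in $D$ is $\calC\cap R$.

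\smallskip
\emph{Step 2: $\calD_n$ is a corridor satisfying~\eqref{eq:between}.}
Let $A_R$ and $B_R$ be the ceiling and the floor of the corridor $(R,u,v)$. From any vertex of $R\setminus D$, follow its boundary cluster until the first exit from $R$. The vertex reached is neither $w$ nor $w'$, so it lies in $A_R\cup B_R$. Consequently $\Z^2\setminus\bar D$ has only two components, $A\supset A_R$ and $B\supset B_R$. By (G3), each vertex of $A$ is within distance $(\log n)^2$ of $A_R$, and each vertex of $B$ is within distance $(\log n)^2$ of $B_R$.

By (G1), we have $A_R\subset\{x_2>-h/2\}$ and $B_R\subset\{x_2<h/2\}$. Moreover, $A_R$ is at distance at least $\epsilon n/2$ from $U_N$ if $N\leq(1-\epsilon)n$. For large $n$, it follows that
\begin{gather*}
\{x_2<-h\}\subset B\subset\{x_2<h\},\\
\{x_2>h\}\setminus U_n\subset A\subset\{x_2>-h\}\setminus U_N .
\end{gather*}
Since $U_N-h\etwo\subset U_N$ and $U_n\subset U_n+h\etwo$, comparing with~\eqref{eq:wall} gives~\eqref{eq:between}.

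\smallskip
\emph{Step 3: given $\calD_n$, the configuration on $E(D)$ has law $\bfP_{\calD_n}$.}
Take a configuration in $G_n$ with corridor $(D,u,v)$ and modify it arbitrarily on $E(D)$. By Step~1, the vertices $(-n,0)$ and $(n,0)$ remain connected if and only if $u\leftrightarrow v$ in $D$ after the modification. If they do, then $\calC\setminus R$ and the other clusters meeting $\Z^2\setminus R$ are unchanged, and the rest of $\calC$ is still contained in $D$. Hence $w$, $w'$, $R$ and $D$ are unchanged, and $G_n$ still occurs. This shows that
\[
G_n\cap\{\calD_n=(D,u,v)\}=H\cap\{u\leftrightarrow v\text{ in }D\}
\]
for an event $H$ depending only on the edges outside $E(D)$. On $H$, those edges connect no two vertices of $D$: only $u$ and $v$ have open edges leaving $D$, and these lead to the two parts of $\calC$ on opposite sides of $R$. The boundary condition induced on $D$ is therefore free, and the claim follows from the domain Markov property.

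\smallskip
\emph{Step 4: convergence.}
By Corollary~\ref{cor:bulk}, the event $G_n$ differs from $\{\inf\hat\calC^-\geq-\epsilon\}$ by an event of vanishing $\bfP_n$-probability. By part (a) of that corollary, $\bfP_n(G_n)$ then has a positive limit, and
\[
(\hat\calC^-,\hat\calC^+)\Rightarrow(\bridge_\epsilon,\bridge_\epsilon)\qquad\text{under }\bfP_n(\,\cdot\given G_n).
\]
By Steps~1 and~3, we may realize $\Theta_n$ as the union of $\calC\cap R$ and the two half-lines. Its envelopes in column $k$ are those of $\calC$ in column $k^*$, where $k^*$ is the point of $[w_1,w'_1]$ closest to $k$. By part (b), $\max_{|k|\leq n}|k-k^*|=o(n)$ in probability, also under $\bfP_n(\,\cdot\given G_n)$. As $\bridge_\epsilon$ is continuous, \eqref{eq:limit} follows.
\end{proof}

\subsection{Conclusion}

By~\eqref{eq:DIM}, \eqref{eq:limit} and a diagonal argument, we can let $\epsilon=\epsilon_n$ tend to $0$ so slowly that~\eqref{eq:between} holds for all large $n$, now with $h=h_n=o(\sqrt n)$, and
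\begin{equation}\label{eq:diag}
(\hat\Theta_n^-,\hat\Theta_n^+)\Rightarrow\sqrt\chi\,(\exc,\exc).
\end{equation}
Given $N$, let $n$ be the least integer with $(1-\epsilon_n)n\geq N$. Then $n/N\to1$. Applying~\eqref{eq:between} at the two scales $N$ and $n$ gives
\[
\calD_N-h_N\etwo\ \lowerthan\ \calW_N\ \lowerthan\ \calD_n+h_n\etwo .
\]
Apply Lemma~\ref{lem:mon} to each inequality, conditionally on the random corridor, and glue the two couplings along $\Gamma$. We obtain a probability space on which
\[
(\Theta_N)^-_k-h_N\ \leq\ \Gamma^-_k\ \leq\ \Gamma^+_k\ \leq\ (\Theta_n)^+_k+h_n\qquad\text{for all }|k|\leq N .
\]
Rescale the four terms at scale $N$, and write the result as
\[
X_N\leq\hat\Gamma^-\leq\hat\Gamma^+\leq Y_N .
\]
By~\eqref{eq:diag}, and because $n/N\to1$ and $h_N,h_n=o(\sqrt N)$, both $X_N$ and $Y_N$ converge in law to $\sqrt\chi\,\exc$.

The pair $(X_N,Y_N)$ is therefore tight. Any limit point $(X,Y)$ consists of two continuous processes that have the same law and satisfy $X\leq Y$. This forces $X=Y$ almost surely. Hence $\sup_t|Y_N(t)-X_N(t)|\to0$ in probability, and both assertions of Theorem~\ref{thm:main} follow. \qed

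\begin{remark}
The wall need not be flat. Let $m=o(N)$ and $h=o(\sqrt N)$, and consider any sequence of corridors lying between $\calW_{N-m}-h\etwo$ and $\calW_{N+m}+h\etwo$ for the order $\lowerthan$. By Lemma~\ref{lem:mon}, Theorem~\ref{thm:main} and the last paragraph above, the rescaled envelopes of their interfaces also converge jointly to $\sqrt\chi\,(\exc,\exc)$.
\end{remark}

\end{document}
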